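\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\inv}{^{-1}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Vol}{Vol}

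\title[Metric manifolds with a metric fundamental class]{A short proof of the characterization of metric manifolds with a metric fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marti and Soultanis showed that a metric manifold of finite volume and finite Nagata dimension has a metric fundamental class if and only if Lipschitz maps on it satisfy local index bounds, if and only if it is a Gromov--Hausdorff limit of bi-Lipschitz manifolds with controlled volumes.

We give a short proof of this theorem. A direct estimate for the local degree replaces Bate's perturbation theorem, and a staircase function of one variable replaces the simplicial approximations and their deformations. The proof makes no use of the Nagata dimension, so the theorem holds without that hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
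By a \emph{metric $n$-manifold} we mean a metric space $X$ that is homeomorphic to a closed, connected, oriented smooth manifold $M$ of dimension $n\ge1$. Such a space need not have Lipschitz charts, and it need not be rectifiable even if its volume $\Ha^n(X)$ is finite. It is therefore not clear whether one can integrate over $X$ in a way that obeys Stokes' theorem. The following notion from \cite{BMW,MS} makes the question precise, using the currents of Ambrosio--Kirchheim \cite{AK}. We fix a Riemannian metric on $M$.

\begin{definition}\label{def:class}
Suppose that $\Ha^n(X)<\infty$. An integral current $T\in\bI_n(X)$ without boundary is a metric fundamental class of $X$ if
\begin{itemize}
\item[(a)] $\|T\|\le C\,\Ha^n$ for some $C>0$;
\item[(b)] every Lipschitz map $\varphi\colon X\to M$ satisfies $\varphi_\#T=\deg(\varphi)\,\bb M$.
\end{itemize}
\end{definition}

Basso--Marti--Wenger \cite{BMW} constructed such a current when $X$ is linearly locally contractible (LLC), and also when $n=2$. The second case rests on the uniformization of metric surfaces \cite{MW,NR}, which Ntalampekos--Romney derive from an approximation by polyhedral surfaces with controlled area.

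\medskip Marti--Soultanis \cite[Theorem 1.2]{MS} proved that, for metric manifolds of finite Nagata dimension, the existence of a metric fundamental class is equivalent to an approximation of this kind, and also to a bound on the local index of Lipschitz maps. Most of their work goes into building the approximation from the index bound. They use the Nagata dimension to map $X$ into a simplicial complex \cite{BWY}. They then shrink the image of the purely unrectifiable part of $X$ by the deep perturbation theorem of Bate \cite{Bate}, as extended by Bate--Weigt \cite{BW}, and push the map into the $n$-skeleton by an inductive sequence of radial projections. The perturbation theorem also underlies the later constructions of fundamental classes in \cite{Marti,CMMP}.

\medskip The purpose of this paper is to prove the characterization without any of these steps.

\subsection{Main result}
The local index $\iota(f,x)$ is recalled in Section \ref{sec:prelim}. A homeomorphism is called \emph{$\epsilon$-isometric} if it changes no distance by more than $\epsilon$.

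\begin{theorem}\label{thm:main}
For a metric $n$-manifold $X$ with $\Ha^n(X)<\infty$, homeomorphic to $M$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ admits a metric fundamental class.
\item[(2)] For some $D>0$, every Lipschitz map $f\colon X\to\R^n$ that is bi-Lipschitz on a Borel set $E\subset X$ satisfies $|\iota(f,x)|\le D$ at $\Ha^n$-almost every $x\in E$.
\item[(3)] There are $C>0$, metric spaces $X_k$ bi-Lipschitz homeomorphic to $M$, and $\epsilon_k$-isometric homeomorphisms $\varphi_k\colon X\to X_k$ with $\epsilon_k\to0$, such that
\[
\limsup_{k\to\infty}\Ha^n(\varphi_k(K))\le C\,\Ha^n(K),\qquad K\subset X\text{ compact}.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.2]{MS} with the hypothesis of finite Nagata dimension removed. In each of the implications (1)$\implies$(2)$\implies$(3)$\implies$(1), the constant is multiplied by a factor that depends only on $n$. The hypothesis can consequently be dropped from \cite[Corollary 1.3]{MS} as well.

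\begin{corollary}
Every LLC metric $n$-manifold of finite volume satisfies \textup{(3)}, with $C$ depending only on $n$.
\end{corollary}
\begin{proof}
Such a space satisfies (1) with a constant depending only on $n$, by \cite[Theorem 1.1]{BMW}.
\end{proof}

\subsection{Outline}
Sections \ref{sec:prelim} and \ref{sec:currents} list the classical facts that we use. No result of \cite{MS} is assumed. In Section \ref{sec:index} we prove (1)$\implies$(2). As in \cite[Lemma 4.2]{MS}, we identify the multiplicity of a pushforward of $T$ with a local degree. We get this identity quickly by collapsing the complement of a ball to a point, which turns the local degree into a global one.

\medskip The implication (2)$\implies$(3) is proved in Section \ref{sec:approx}, using three independent observations from Section \ref{sec:tools}.
\begin{itemize}
\item A Lipschitz map $X\to\R^n$ is piecewise bi-Lipschitz on the set where its index is non-zero, up to a set with negligible image (Proposition \ref{prop:pieces}). So the purely unrectifiable part of $X$ can be ignored, and nothing has to be perturbed.
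\item A map $F\colon X\to l^\infty_m$ can be approximated by a Lipschitz map on $M$ whose volume is bounded by a sum of local indices of the coordinate projections of $F$ (Proposition \ref{prop:stair}). One smooths $F$ and applies a staircase function to each coordinate.
\item Near most of a rectifiable set, all but one of the $\binom mn$ projections can be made irrelevant (Lemma \ref{lem:graphs}). This gives constants independent of $m$, which is the role played by the Nagata dimension in \cite[Section 6]{MS}.
\end{itemize}
The first observation combines the local degree with a pencil of curves, cf.\ \cite{Semmes}, and with a maximal function argument in the spirit of \cite[Section 7]{AK}. For the second, cubical grids and the removal of preimages by Hopf's theorem are classical devices in the theory of Lebesgue area \cite{Fed55}. Related cancellation arguments appear in \cite{White}, \cite[Section 5]{MW} and \cite[Lemma 6.3]{MS}. The third follows the principle behind the approximation theorem of Federer--Fleming \cite[4.2.20]{Fed}: constants that depend on the ambient dimension are paid only on a small remainder. Making the approximating map injective by passing to its graph is taken from \cite{MS}.

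\medskip Section \ref{sec:limit} proves (3)$\implies$(1) by the compactness argument of \cite[Section 7]{MS}, which becomes a little shorter when the spaces $X_k$ are embedded isometrically.

\section{Preliminaries}\label{sec:prelim}

From now on $(X,d)$ is a metric $n$-manifold with $\Ha^n(X)<\infty$. We use a fixed homeomorphism to identify $X$ and $M$ as oriented topological manifolds. A map is Lipschitz \emph{on $X$} or \emph{on $M$} according to whether $d$ or the Riemannian distance $d_M$ is used. The symbol $c_n$ stands for positive constants depending only on $n$, which may change from line to line.

\subsection{Metric notions}
Open balls and open neighborhoods are denoted by $B(x,r)$ and $N_r(A)$. We write $\LIP(f)$ for the Lipschitz constant of $f$ and put $N(f,A,y)=\#(A\cap f\inv(y))$. The space $l^\infty_m$ is $\R^m$ with the maximum norm $|\cdot|_\infty$. For $I\subset\{1,\dots,m\}$ and $z\in\R^m$ we let $z_I=(z_i)_{i\in I}\in\R^I$, and similarly for maps. The family of all such $I$ with $n$ elements is denoted by $\Lambda$.

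By McShane's theorem and truncation, a Lipschitz map from a subset of a metric space to $l^\infty_m$ extends to the whole space with the same Lipschitz constant and the same supremum norm. We fix a smooth embedding $M\subset\R^q$ and a Lipschitz map $\pi\colon\R^q\to\R^q$ that retracts a neighborhood of $M$ onto $M$. Every continuous map $X\to M$ is a uniform limit of Lipschitz maps: approximate its coordinates and compose with $\pi$.

\subsection{Area and rectifiability}
If $A\subset X$, $0\le k\le n$ and $f\colon A\to\R^k$ is Lipschitz, then the coarea inequality \cite[2.10.25]{Fed} states that
\begin{equation}\label{eq:coarea}
\int^*_{\R^k}\Ha^{n-k}(f\inv(y))\,dy\le c_n\LIP(f)^k\,\Ha^n(A).
\end{equation}
For $k=n$ the integrand is $N(f,A,y)$, which is measurable if $A$ is Borel \cite[2.10.11]{Fed}. In particular, almost all fibers of a Lipschitz map $X\to\R^n$ are finite.

Let $V$ be a Lipschitz map from $M$ to a metric space. By Kirchheim \cite{Kir}, the limit $\md_xV(w)=\lim_{t\downarrow0}d(V(\exp_xtw),V(x))/t$ defines a seminorm on $T_xM$ for almost every $x$, and for Borel sets $A\subset M$ we have the area formula
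\begin{equation}\label{eq:area}
\Vol(V,A):=\int N(V,A,y)\,d\Ha^n(y)=\int_A\bJ(\md_xV)\,dx.
\end{equation}
Here $\bJ(p)=\leb^n(\{|w|\le1\})/\leb^n(\{p(w)\le1\})$ for a seminorm $p$. It follows that $\Vol(G\circ V,A)\le\LIP(G)^n\Vol(V,A)$ for every Lipschitz map $G$.

A set is \emph{$n$-rectifiable} if $\Ha^n$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^n$. For subsets of $\R^m$, one may equivalently use $n$-dimensional $C^1$ submanifolds \cite[3.2.29]{Fed}.

\subsection{Degree and local index}
See \cite[VIII.4]{Dold} for the following facts. If $f\colon X\to\R^n$ is continuous, $U\subset X$ is open and $y\notin f(\partial U)$, then the \emph{local degree} $\mu(f,U,y)\in\Z$ is defined. It is locally constant in $y\in\R^n\setminus f(\partial U)$, vanishes if $y\notin f(U)$, and is unchanged by sufficiently small uniform perturbations of $f$. It depends on $U$ only through $U\cap f\inv(y)$. If $x\in U$ and $\overline U\cap f\inv(f(x))=\{x\}$, then $\iota(f,x)=\mu(f,U,f(x))$ is the \emph{local index} of $f$ at $x$.

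Hopf's theorem says that two self-maps of a sphere of positive dimension are homotopic if they have the same degree \cite[\S7]{Milnor}. We need this standard consequence.

\begin{lemma}\label{lem:hopf}
Let $B\subset\R^n$ be the closed unit ball, $Q\subset\R^n$ an open cube with center $y$, and $h\colon B\to Q$ a smooth map with $y\notin h(\partial B)$. Put $k=\mu(h,\inte B,y)$. Then some smooth map $B\to Q$ agrees with $h$ near $\partial B$ and has $y$ as a regular value with exactly $|k|$ preimages.
\end{lemma}
\begin{proof}
Using a diffeomorphism, replace $(Q,y)$ by $(\R^n,0)$. Choose $r\in(\frac12,1)$ such that $h(x)\ne0$ for $|x|\ge r$. If $n\ge2$, let $g(z,t)=(z^{|k|}-4^{-|k|-1},t)$ on $\mathbb C\times\R^{n-2}$, followed by a reflection if $k<0$. If $n=1$, let $g$ be affine with $g(\pm\frac12)=h(\pm r)$. Then $g$ has exactly $|k|$ zeros. They are regular, lie in $\{|x|<\frac12\}$, and their indices add up to $k$. Use $g$ on $\{|x|\le\frac12\}$ and $h$ on $\{|x|\ge r\}$. By Hopf's theorem, or trivially if $n=1$, this map extends continuously and without zeros to the region in between. Finally, smooth it in a small neighborhood of that region.
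\end{proof}

\section{Metric currents}\label{sec:currents}
We use the notation of \cite{AK} for the mass measure $\|T\|$, the restriction $T\on A$ and the pushforward $f_\#T$. The current in $\R^n$ with density $\theta\in L^1(\R^n)$ is $\bb\theta$. By locality, $f_\#(T\on A)$ depends only on $f|_A$ and vanishes if $f|_A$ is constant, and a current whose mass is concentrated on a closed set can be viewed as a current in that set. Let $Y$ be a compact metric space.

\subsection{Multiplicity}
Every $T\in\bI_n(Y)$ is a sum $\sum_i\beta_{i\#}\bb{\theta_i}$, absolutely convergent in mass. Here the $\beta_i$ are bi-Lipschitz maps with disjoint images, defined on compact subsets of $\R^n$, and the $\theta_i$ are integer valued. The \emph{multiplicity} $\Theta_T$ equals $|\theta_i|\circ\beta_i\inv$ on the image of $\beta_i$ and zero elsewhere, and it satisfies
\begin{equation}\label{eq:mass}
c_n\inv\,\Theta_T\,\Ha^n\le\|T\|\le c_n\,\Theta_T\,\Ha^n;
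\end{equation}
see \cite[Theorem 4.5, Lemma 9.2, Theorem 9.5]{AK}. Let $f\colon Y\to\R^n$ be Lipschitz and $U\subset Y$ Borel. The Euclidean area formula for the maps $f\circ\beta_i$ gives
\begin{equation}\label{eq:push}
f_\#(T\on U)=\bb{\theta_U},\qquad\text{where}\quad|\theta_U(y)|\le\sum_{x\in U\cap f\inv(y)}\Theta_T(x)\quad\text{for a.e. }y.
\end{equation}

\subsection{Constancy and compactness}
Let $M'$ be a closed, connected, oriented Riemannian $n$-manifold. Every integral $n$-cycle in $M'$ is an integer multiple of $\bb{M'}$, and
\begin{equation}\label{eq:smooth-degree}
\psi_\#\bb M=\deg(\psi)\,\bb{M'}\qquad\text{for all Lipschitz }\psi\colon M\to M';
\end{equation}
see \cite[4.1.26, 4.1.31]{Fed} and \cite[Theorem 11.1]{AK}.

A sequence of integral $n$-cycles in $Y$ with bounded masses has a subsequence $S_k$ that converges weakly to an integral cycle $S$ \cite[Theorems 5.2 and 8.5]{AK}. Moreover, $\|S\|(O)\le\liminf_k\|S_k\|(O)$ for every open $O\subset Y$.

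\section{Local index bounds}\label{sec:index}
In this section $T$ is a metric fundamental class of $X$ with $\|T\|\le C\,\Ha^n$, and $f\colon X\to\R^n$ is Lipschitz. The implication (1)$\implies$(2) will follow from the next theorem.

\begin{theorem}\label{thm:index}
For almost every $y\in\R^n$, the fiber $f\inv(y)$ is finite and each of its points $x$ satisfies $|\iota(f,x)|\le c_nC$.
\end{theorem}

We first compute the density $\theta_U$ in \eqref{eq:push}.

\begin{lemma}\label{lem:degree}
If $U\subset X$ is open, then $\theta_U=\mu(f,U,\cdot)$ almost everywhere on $\R^n\setminus f(\partial U)$.
\end{lemma}
\begin{proof}
For a Lipschitz map $h\colon X\to\Sn$ we have $h_\#T=k(h)\bb{\Sn}$ with $k(h)\in\Z$. We claim that $k(h)=\deg(h)$. Choose a smooth $\psi\colon M\to\Sn$ close to $h$, and then a Lipschitz $\varphi\colon X\to M$ close to the identity, so that $h'=\psi\circ\varphi$ satisfies $|h-h'|<1$. Let $h_t$ be the radial projection of $(1-t)h+th'$ to $\Sn$. These maps are uniformly Lipschitz and vary continuously with $t\in[0,1]$ in the uniform distance. By the axioms for currents, $h_{t\#}T$ is weakly continuous in $t$, so the integer $k(h_t)$ is constant. Definition \ref{def:class}(b) and \eqref{eq:smooth-degree} now give $k(h)=k(h')=\deg(h')=\deg(h)$.

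Let $B=B(y,r)$ be a ball whose closure misses $f(\partial U)$. Let $c\colon\R^n\to\Sn$ be a Lipschitz map that sends $\R^n\setminus B$ to a point $o$ and is an orientation preserving diffeomorphism from $B$ onto $\Sn\setminus\{o\}$. Put $h=c\circ f$ on $U$ and $h=o$ on $X\setminus U$. Since $h=o$ near $\partial U$, the map $h$ is locally Lipschitz, and hence Lipschitz. Its degree, computed over $c(y)$, is $\mu(f,U,y)$. Therefore
\[
c_\#\bb{\theta_U}=h_\#(T\on U)=h_\#T=\mu(f,U,y)\,\bb{\Sn}.
\]
This says that $\theta_U=\mu(f,U,y)=\mu(f,U,\cdot)$ almost everywhere on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By \eqref{eq:mass} we have $\Theta_T\le c_nC$ outside an $\Ha^n$-null set, and the image of that set under $f$ is null. Fix a countable base of open sets of $X$. By \eqref{eq:push} and Lemma \ref{lem:degree}, almost every $y$ has a finite fiber and satisfies
\[
|\mu(f,U,y)|\le c_nC\cdot N(f,U,y)
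\]
for all basic sets $U$ with $y\notin f(\partial U)$. Given $x\in f\inv(y)$, apply this to a basic neighborhood $U$ of $x$ with $\overline U\cap f\inv(y)=\{x\}$.
\end{proof}

\section{Decompositions and deformations}\label{sec:tools}
This section contains the three tools for the implication (2)$\implies$(3). None of them assumes an index bound.

\subsection{Points of non-zero index}
Condition (2) concerns only sets on which $f$ is bi-Lipschitz. We show that no other sets matter.

\begin{proposition}\label{prop:pieces}
Let $f\colon X\to\R^n$ be $L$-Lipschitz. There are countably many compact sets $E_i\subset X$, on each of which $f$ is bi-Lipschitz, such that for almost every $y\in\R^n$ the fiber $f\inv(y)$ is finite and all its points of non-zero index lie in $\bigcup_iE_i$.
\end{proposition}
\begin{proof}
The measure $\nu(A)=\Ha^n(f\inv(A))$ on $\R^n$ is finite. By the maximal inequality, $\sup_{r>0}r^{-n}\nu(B(y,r))<\infty$ for almost every $y$. For $U$ in a countable base of $X$ and $k\in\N$, let $E(U,k)$ be the set of $x\in U$ for which $y=f(x)$ satisfies
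\begin{gather*}
\overline U\cap f\inv(y)=\{x\},\qquad \iota(f,x)\ne0,\\
B(y,1/k)\cap f(\partial U)=\emptyset,\qquad\nu(B(y,r))\le kr^n\ \text{ for all }r>0.
\end{gather*}
For almost every $y$, these sets cover the points of non-zero index in $f\inv(y)$. So it suffices to show that $f$ is bi-Lipschitz on $E(U,k)$, and then to take closures.

Let $x,x'\in E(U,k)$ be distinct, and put $y=f(x)$, $y'=f(x')$ and $\rho=|y-y'|>0$. If $\rho\ge1/k$, then $d(x,x')\le k\diam(X)\rho$. Suppose that $\rho<1/k$, and choose Euclidean coordinates $z=(\hat z,z_n)$ in which $y=0$ and $y'=(0,\rho)$. Define
\[
\tau(z)=\min\{z_n,\rho-z_n\},\qquad W=\{z:\tau(z)>0,\ |\hat z|\le\tau(z)\},\qquad p(z)=\hat z/\tau(z).
\]
The double cone $W$ lies in $B(y,1/k)$, and $p$ maps it onto the closed unit ball of $\R^{n-1}$. Each fiber $\gamma_w=W\cap p\inv(w)$, $|w|\le 1$, is a broken line from $y$ to $y'$ without its endpoints. We claim that
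\begin{equation}\label{eq:length}
\Ha^1(f\inv(\gamma_w))\ge d(x,x').
\end{equation}
Indeed, let $0<t<d(x,x')$ and $U_t=U\cap B(x,t)$. Then $\mu(f,U_t,y)=\iota(f,x)\ne0$, whereas $\mu(f,U_t,y')=0$ because $y'\notin f(\overline{U_t})$. Hence $\gamma_w$ meets $f(\partial U_t)$. As it misses $f(\partial U)$, some point of $f\inv(\gamma_w)$ has distance exactly $t$ from $x$. The $1$-Lipschitz function $d(x,\cdot)$ thus takes every value in $(0,d(x,x'))$ on $f\inv(\gamma_w)$, which proves \eqref{eq:length}.

It remains to integrate over $w$. For $j\ge1$ let $r_j=2^{-j}\rho$ and $W_j=W\cap\{r_j/2<\tau\le r_j\}$. These sets cover $W$. The map $p$ is $(4/r_j)$-Lipschitz on $W_j$, and $W_j\subset B(y,2r_j)\cup B(y',2r_j)$, so that $\nu(W_j)\le2k(2r_j)^n$. Applying \eqref{eq:coarea} to $p\circ f$ on each $f\inv(W_j)$, we deduce from \eqref{eq:length} that
\[
d(x,x')\le c_n\sum_{j\ge1}\Big(\frac L{r_j}\Big)^{n-1}\nu(W_j)\le c_nkL^{n-1}\sum_{j\ge1}r_j=c_nkL^{n-1}\rho.\qedhere
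\]
\end{proof}

\subsection{Projection onto graphs}
Next we construct a map, close to the identity, that depends on only $n$ coordinates near most points of a given rectifiable set.

\begin{lemma}\label{lem:graphs}
Let $m\ge n$ and let $Z\subset l^\infty_m$ be an $n$-rectifiable Borel set with $\Ha^n(Z)<\infty$. There are disjoint compact sets $Z_1,Z_2,\ldots$ covering $\Ha^n$-almost all of $Z$, sets $I_j\in\Lambda$ and Lipschitz maps $g_j\colon\R^{I_j}\to l^\infty_m$ with the following property. For all $l\in\N$ and $\epsilon>0$ there are $\eta\in(0,\epsilon)$ and a $4n$-Lipschitz map $G\colon l^\infty_m\to l^\infty_m$ such that $|G(z)-z|_\infty\le\epsilon$ for all $z$, and
\[
G(z)=g_j(z_{I_j})\qquad\text{for }z\in N_\eta(Z_j),\ j\le l.
\]
\end{lemma}
\begin{proof}
All norms in this proof are maximum norms. Write a given $n$-plane as the image of an $m\times n$ matrix $A$, and choose $I\in\Lambda$ so that the submatrix $A_I$ with rows in $I$ maximizes $|\det A_I|$. By Cramer's rule, the entries of $AA_I\inv$ lie in $[-1,1]$. So the projection of the plane to $\R^I$ has an inverse of norm at most $n$. Consequently, each point of an $n$-dimensional $C^1$ submanifold has a neighborhood in the submanifold on which some projection $z\mapsto z_I$ has a $2n$-Lipschitz inverse. Countably many such neighborhoods cover almost all of $Z$. By inner regularity and McShane's theorem, we find disjoint compact sets $Z_j$ covering almost all of $Z$, sets $I_j\in\Lambda$, and $2n$-Lipschitz maps $g_j\colon\R^{I_j}\to l^\infty_m$ with $g_j(z_{I_j})=z$ on $Z_j$.

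Choose $\eta\le\epsilon/(3n)$ such that $Z_1,\dots,Z_l$ have mutual distances at least $4\eta$. For $j\le l$, put $e(z)=g_j(z_{I_j})-z$ on $N_\eta(Z_j)$. On each of these sets $e$ is $3n$-Lipschitz and $|e|_\infty\le3n\eta$. Since the sets are at least $2\eta$ apart, $e$ is $3n$-Lipschitz on their union. Extend $e$ to $l^\infty_m$ with the same two bounds, and let $G(z)=z+e(z)$.
\end{proof}

\subsection{The staircase deformation}
Let $F\colon X\to l^\infty_m$ be continuous, $m\ge n$, and fix a mesh size $s>0$ and a shift $a\in\R^m$. For $x\in X$ put
\[
I(x)=\{i: F_i(x)\in s(a_i+\Z)\}.
\]
We call $x$ a \emph{crossing} if $\#I(x)\ge n$. The grid $(s,a)$ is \emph{admissible} if there are finitely many crossings and each of them has $\#I(x)=n$. In that case the index $\iota(x):=\iota(F_{I(x)},x)$ is defined at every crossing.

\begin{proposition}\label{prop:stair}
If $(s,a)$ is admissible, then there are a Lipschitz map $v\colon M\to l^\infty_m$ and, for each crossing $x$, a compact set $B_x\subset B(x,s)\subset X$, such that
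\begin{itemize}
\item[(i)] $|v-F|_\infty\le2s$ everywhere;
\item[(ii)] $v_i$ is constant on $B_x$ for $i\notin I(x)$, and $\Vol(v,B_x)\le|\iota(x)|\,s^n$;
\item[(iii)] $\Vol\big(v,M\setminus\bigcup_xB_x\big)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
The sets $B_x$ below can be taken as small as we like. So we may rescale and translate the target and assume that $s=1$ and $a=0$. For a crossing $x$, let $Q_x\subset\R^{I(x)}$ be the open cube of side $1$ centered at the integer point $y_x=F_{I(x)}(x)$. Choose disjoint smooth closed balls $B_x\subset M$ with $x\in\inte B_x$, so small that $u=F$ has the following properties:
\begin{itemize}
\item[($\alpha$)] at each point outside $\bigcup_x\inte B_x$, fewer than $n$ coordinates of $u$ are integers;
\item[($\beta$)] $u_{I(x)}(B_x)\subset Q_x$, and $u_i(B_x)\cap\Z=\emptyset$ for $i\notin I(x)$.
\end{itemize}
By compactness, these properties persist under small uniform perturbations of $u$, as does the identity $\mu(u_{I(x)},\inte B_x,y_x)=\iota(x)$. We may therefore take $u$ to be a smooth approximation of $F$. Now modify $u_{I(x)}$ inside each $B_x$ by Lemma \ref{lem:hopf}. The resulting smooth map $u$ satisfies ($\alpha$), ($\beta$), $|u-F|_\infty\le1$, and
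\begin{itemize}
\item[($\gamma$)] $y_x$ has exactly $|\iota(x)|$ preimages under $u_{I(x)}|_{B_x}$, all of them regular and in $\inte B_x$.
\end{itemize}

For $0<\delta<\frac12$, let $\kappa\colon\R\to\R$ be the continuous staircase function that maps $[k-\delta,k+\delta]$ affinely and increasingly onto $[k-\frac12,k+\frac12]$ for each $k\in\Z$, and is constant between these intervals. Put
\[
v=(\kappa\circ u_1,\dots,\kappa\circ u_m).
\]
This map is Lipschitz on $M$, and (i) holds since $|\kappa(t)-t|\le\frac12$. We check (ii) and (iii) for small $\delta$.

By ($\alpha$) and compactness, at each point outside $\bigcup_xB_x$ fewer than $n$ coordinates of $u$ are within $\delta$ of $\Z$. All other coordinates of $v$ lie in $\frac12+\Z$. So $v$ maps this set into a countable union of $(n-1)$-planes, which gives (iii).

By ($\beta$), for $i\notin I(x)$ the function $u_i$ stays farther than $\delta$ from $\Z$ on the connected set $B_x$, so $v_i$ is constant there. Also $v_{I(x)}(B_x)\subset\overline{Q_x}$. By ($\gamma$), compactness and the inverse function theorem, every point of $y_x+(-\delta,\delta)^n$ has exactly $|\iota(x)|$ preimages under $u_{I(x)}|_{B_x}$. Hence every point of $Q_x$ has exactly $|\iota(x)|$ preimages under $v_{I(x)}|_{B_x}$. As $\Ha^n(Q_x)\le1$ in the maximum norm, this gives (ii).
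\end{proof}

\section{Approximation with volume control}\label{sec:approx}
In this section we assume that $X$ satisfies condition (2) of Theorem \ref{thm:main} with constant $D$, and we prove the following form of (3).

\begin{theorem}\label{thm:approx}
For every $\epsilon>0$ there is a metric $d'$ on $M$, bi-Lipschitz equivalent to $d_M$, such that $|d'-d|\le6\epsilon$ and
\[
\Ha^n_{d'}(K)\le c_nD\,\big(\Ha^n(N_{2\epsilon}(K))+\epsilon\big),\qquad K\subset X\text{ compact}.
\]
The measure and the neighborhood on the right are taken with respect to $d$.
\end{theorem}

Fix $\epsilon>0$. Choose $\epsilon$-dense points $p_1,\dots,p_m\in X$ with $m\ge n$, and define $F\colon X\to l^\infty_m$ by $F_i=d(\cdot,p_i)$. Then
\begin{equation}\label{eq:F}
d(x,x')-2\epsilon\le|F(x)-F(x')|_\infty\le d(x,x').
\end{equation}
Apply Proposition \ref{prop:pieces} to each $F_I$, $I\in\Lambda$, and let $E$ be the union of all the resulting compact sets $E_{I,i}$. The set $Z=F(E)$ is $\sigma$-compact, $n$-rectifiable and of finite measure. Let $Z_j$, $I_j$ and $g_j$ be given by Lemma \ref{lem:graphs}. The sets $Y_j=F\inv(Z_j)$ are disjoint, so for some $l$ the remainder $R=\bigcup_{j>l}Y_j$ satisfies $\binom mn\Ha^n(R)\le\epsilon$. Let $G$ and $\eta$ be given by Lemma \ref{lem:graphs} for this $l$ and $\epsilon$, and put
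\[
A_I=R\cup\bigcup\{Y_j: j\le l,\ I_j=I\},\qquad I\in\Lambda.
\]
These sets are disjoint outside $R$. Hence
\begin{equation}\label{eq:overlap}
\sum_{I\in\Lambda}\Ha^n(A_I\cap A)\le\Ha^n(A)+\epsilon,\qquad A\subset X\text{ Borel}.
\end{equation}
Only the crossings $x$ with $x\in A_{I(x)}$ will contribute volume. We choose the grid so that there are not too many of them.

\begin{lemma}\label{lem:grid}
There is an admissible grid $(s,a)$ for $F$ with $3s<\eta$ such that
\begin{itemize}
\item[(i)] every crossing $x$ with $\iota(x)\ne0$ lies in $\bigcup_jY_j$ and satisfies $|\iota(x)|\le D$;
\item[(ii)] for every compact $K\subset X$,
\[
s^n\,\#\{\text{crossings }x\in N_\epsilon(K): x\in A_{I(x)}\}\le c_n\big(\Ha^n(N_{2\epsilon}(K))+\epsilon\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $s>0$. For almost every $a$, the lattice $s(a_J+\Z^J)$ avoids any given null set in $\R^J$. If $\#J=n+1$, then $F_J(X)$ is null because $\Ha^{n+1}(X)=0$. If $I\in\Lambda$, then the following subsets of $\R^I$ are null:
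\begin{itemize}
\item the set of exceptional values in Proposition \ref{prop:pieces} for $F_I$;
\item the image under $F_I$ of the set of $x\in\bigcup_iE_{I,i}$ at which $|\iota(F_I,x)|\le D$ fails, by condition (2);
\item the projection of $Z\setminus\bigcup_jZ_j$.
\end{itemize}
Thus, for every $s$ and almost every $a$, the grid is admissible and satisfies (i).

For $\phi\in L^1(\R^n)$ and $b\in[0,1]^n$, consider the Riemann sum
\[
\Sigma_s\phi(b)=s^n\sum_{z\in\Z^n}\phi(s(b+z)).
\]
As $s\to0$, it converges in $L^1([0,1]^n)$ to the constant $\int\phi$. This is clear for continuous $\phi$ with compact support, and it follows in general because $\|\Sigma_s\phi\|_{L^1([0,1]^n)}\le\|\phi\|_{L^1(\R^n)}$.

Partition $X$ into finitely many Borel sets $P$ of diameter less than $\epsilon$, and let $\phi_{I,P}=N(F_I,A_I\cap P,\cdot)$. By \eqref{eq:coarea}, we have $\int\phi_{I,P}\le c_n\Ha^n(A_I\cap P)$. If $s<\eta/3$ is small enough, then
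\[
\sum_{I,P}\Big|\Sigma_s\phi_{I,P}(a_I)-\int\phi_{I,P}\Big|\le\epsilon
\]
for a set of $a\in[0,1]^m$ of positive measure. Choose such an $a$ for which the grid is admissible and (i) holds. Then $\Sigma_s\phi_{I,P}(a_I)$ is $s^n$ times the number of crossings $x\in A_I\cap P$ with $I(x)=I$. Every $P$ that meets $N_\epsilon(K)$ is contained in $N_{2\epsilon}(K)$. Summing over these $P$ and over all $I$, and using \eqref{eq:overlap}, we obtain (ii).
\end{proof}

Let $v$ and $B_x$ be given by Proposition \ref{prop:stair} for this grid. The map $V=G\circ v$ is Lipschitz on $M$, and
\begin{equation}\label{eq:V}
|V-F|_\infty\le\epsilon+2s\le2\epsilon.
\end{equation}

\begin{lemma}\label{lem:volume}
Every compact $K\subset X$ satisfies
\[
\Vol(V,K)\le c_nD\,\big(\Ha^n(N_{2\epsilon}(K))+\epsilon\big).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:stair}, only the sets $B_x$ with $x\in N_\epsilon(K)$ and $\iota(x)\ne0$ can contribute to $\Vol(V,K)$. By Lemma \ref{lem:grid}(i), each of them contributes at most $(4n)^nDs^n$.

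Suppose that such an $x$ does not lie in $A_{I(x)}$. Then $x\in Y_j$ for some $j\le l$ with $I_j\ne I(x)$. On $B_x$ we have $|v-F(x)|_\infty\le3s<\eta$, and hence $V=g_j\circ v_{I_j}$. There is an index $i\in I_j\setminus I(x)$, and $v_i$ is constant on $B_x$. So $V(B_x)$ lies in a Lipschitz image of $\R^{n-1}$, and $\Vol(V,B_x)=0$. The remaining crossings are counted by Lemma \ref{lem:grid}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
For $0<\sigma\le\epsilon/\diam M$ define
\[
d_\sigma(x,x')=\max\big\{|V(x)-V(x')|_\infty,\ \sigma\,d_M(x,x')\big\}.
\]
This metric is bi-Lipschitz equivalent to $d_M$, and $|d_\sigma-d|\le6\epsilon$ by \eqref{eq:F} and \eqref{eq:V}. The area formula \eqref{eq:area} for the identity $M\to(M,d_\sigma)$ gives
\[
\Ha^n_{d_\sigma}(K)=\int_K\bJ\big(\max\{\md_xV,\ \sigma|\cdot|\}\big)\,dx.
\]
The integrand is bounded and decreases to $\bJ(\md_xV)$ as $\sigma\downarrow0$, so it converges in $L^1(M)$. For small $\sigma$ we therefore have $\Ha^n_{d_\sigma}(K)\le\Vol(V,K)+D\epsilon$ for all $K$ simultaneously. By Lemma \ref{lem:volume}, we can take $d'=d_\sigma$.
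\end{proof}

\section{The metric fundamental class as a limit}\label{sec:limit}
It remains to prove (3)$\implies$(1).

\begin{theorem}\label{thm:limit}
If $X$ satisfies condition \textup{(3)} of Theorem \ref{thm:main} with constant $C$, then it has a metric fundamental class $T$ with $\|T\|\le c_nC\,\Ha^n$.
\end{theorem}
\begin{proof}
Use $\varphi_k$ to write $X_k=(X,d_k)$, where $|d_k-d|\le\epsilon_k$. Let $\beta_k\colon M\to X_k$ be a bi-Lipschitz homeomorphism and put $T_k=\deg(\beta_k)\,\beta_{k\#}\bb M$. This is an integral cycle of multiplicity one. By \eqref{eq:mass} and \eqref{eq:smooth-degree}, it satisfies $\|T_k\|\le c_n\Ha^n_{d_k}$, and $\psi_\#T_k=\deg(\psi)\bb M$ for all Lipschitz $\psi\colon X_k\to M$.

Regard $X$ as a subset of the Banach space of continuous functions on $X$ via $x\mapsto d(x,\cdot)$. The maps $e_k(x)=d_k(x,\cdot)$ embed $X_k$ isometrically in the same space, and they are within $\epsilon_k$ of the inclusion. Hence $Y=X\cup\bigcup_ke_k(X_k)$ is compact. The cycles $S_k=e_{k\#}T_k$ have bounded masses, by (3) with $K=X$. After passing to a subsequence, they converge weakly to an integral cycle $T$ in $Y$.

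Let $A\subset Y$ be compact, $r>0$ and $K_r=\{x\in X:\dist(x,A)\le2r\}$. Since $e_k\inv(N_r(A))\subset K_r$ for large $k$, we get
\[
\|T\|(A)\le\liminf_{k\to\infty}\|S_k\|(N_r(A))\le c_n\limsup_{k\to\infty}\Ha^n_{d_k}(K_r)\le c_nC\,\Ha^n(K_r).
\]
Letting $r\to0$ gives $\|T\|(A)\le c_nC\,\Ha^n(A\cap X)$. By inner regularity, $T$ is concentrated on $X$ and satisfies Definition \ref{def:class}(a).

Let $\varphi\colon X\to M\subset\R^q$ be Lipschitz. Extend it to a Lipschitz map $Y\to\R^q$, and let $\Phi$ be this extension followed by $\pi$. The Lipschitz maps $\Phi\circ e_k$ on $X_k$ converge uniformly to $\varphi$. For large $k$ they take values in $M$ and have the same degree as $\varphi$. Therefore
\[
\varphi_\#T=\Phi_\#T=\lim_{k\to\infty}(\Phi\circ e_k)_\#T_k=\deg(\varphi)\,\bb M,
\]
which is Definition \ref{def:class}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ is bi-Lipschitz on $E$, then the preimage in $E$ of a null set is $\Ha^n$-null. So Theorem \ref{thm:index} gives (1)$\implies$(2). For (2)$\implies$(3), let $X_k$ be $M$ with the metric given by Theorem \ref{thm:approx} for $\epsilon=1/k$, and let $\varphi_k$ be the identity. The volume bound follows because $\Ha^n(N_{2/k}(K))\to\Ha^n(K)$ for compact $K$. Theorem \ref{thm:limit} gives (3)$\implies$(1).
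\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{BMW} G. Basso, D. Marti and S. Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

\bibitem{BWY} G. Basso, S. Wenger and R. Young, \emph{Undistorted fillings in subsets of metric spaces}, Adv. Math. 423 (2023), 109024.

\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020), 1--65.

\bibitem{BW} D. Bate and J. Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.

\bibitem{CMMP} N. Cavallucci, D. Marti, A. Mondino and R. Perales, \emph{Orientability of metric manifolds and metric spaces with curvature bounds}, arXiv:2610.03968.

\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, 2nd ed., Springer, 1980.

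\bibitem{Fed55} H. Federer, \emph{On Lebesgue area}, Ann. of Math. (2) 61 (1955), 289--353.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{Marti} D. Marti, \emph{The metric fundamental class of non-orientable manifolds and manifolds with boundary}, arXiv:2602.23322.

\bibitem{MS} D. Marti and E. Soultanis, \emph{Characterization of metric spaces with a metric fundamental class}, arXiv:2412.15794.

\bibitem{MW} D. Meier and S. Wenger, \emph{Quasiconformal almost parametrizations of metric surfaces}, arXiv:2106.01256.

\bibitem{Milnor} J. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem{NR} D. Ntalampekos and M. Romney, \emph{Polyhedral approximation and uniformization for non-length surfaces}, arXiv:2206.01128.

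\bibitem{Semmes} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) 2 (1996), 155--295.

\bibitem{White} B. White, \emph{Existence of least-area mappings of $N$-dimensional domains}, Ann. of Math. (2) 118 (1983), 179--185.

\end{thebibliography}
\end{document}
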